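\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title[20V model and Domino tilings from one quadratic relation]{The Twenty-Vertex model and Domino tilings\\ from one quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Guitter proved that the 20-Vertex model with domain wall boundary conditions of type 1 or 2 has as many configurations as a holey Aztec square has quarter-turn symmetric domino tilings, and that the equality survives refinement by a boundary statistic. We give a short, self-contained proof of this theorem and of both its refinements. The ice rule is derived from one quadratic relation between non-commuting symbols. Antisymmetrizing the word read along the boundary then produces the determinant that counts the tilings. No use is made of the 6-Vertex model, the Yang-Baxter equation or the Izergin-Korepin formula.
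\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mills, Robbins and Rumsey \cite{MRR} discovered that Alternating Sign Matrices (ASM) and descending plane partitions (DPP) appear to be counted by the same numbers, even when several statistics are recorded. Their refined conjecture was settled by Behrend, Di Francesco and Zinn-Justin \cite{BDFZ}. As in Kuperberg's enumeration \cite{Kup}, that proof views an ASM as a configuration of square ice, or six-vertex (6V) model, with domain wall boundary conditions (DWBC), and starts from the Izergin-Korepin determinant \cite{Ize}.

Ice on the triangular lattice is called the twenty-vertex (20V) model \cite{Kel,Bax}. Di Francesco and Guitter \cite{DFG} found that it has its own ASM-DPP correspondence. With either of two boundary conditions, DWBC1 and DWBC2, the configurations on an $n\times n$ grid are counted by
\[
1,\ 3,\ 23,\ 433,\ 19705,\ 2151843,\ \dots
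\]
and so are the \emph{quarter-turn symmetric domino tilings of an Aztec-like square with a cross-shaped hole}. For each boundary condition, they also matched a statistic on the last column of the grid with a statistic on the tilings.

Their proof resolves the triangular lattice into a Kagome lattice, expels the diagonal lines by the Yang-Baxter equation, and arrives at a weighted 6V model. It then takes a singular limit of the Izergin-Korepin formula, and transforms the result into the tiling determinant by complex changes of variables. The refinements need a second and longer pass through these steps, with one spectral parameter kept free. We know of no other proof. Later work on the 20V model \cite{DDFG,DF,Yos} also relies on a reduction to the 6V model.

Here we work with the 20V model itself. Each edge is labeled by an element of an algebra with one quadratic relation, chosen so that summing over the states of a vertex becomes an identity in the algebra. The enumeration is thereby reduced to evaluating a single word. Each letter of this word adds one column to a determinant, and the outcome is the tiling determinant. The refining variable occurs only in the last letter, so the refined statements need no separate treatment. Apart from linear algebra, the only result quoted is the Lindstr\"om-Gessel-Viennot lemma.

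Several of the ideas have earlier sources. Reducing many-particle collisions to two-particle ones by an identity in a quadratic algebra is the form of the coordinate Bethe ansatz used by Povolotsky \cite{Pov} for zero-range processes. The antisymmetrization \eqref{eq:bracket} is a Bethe wave function, or a shuffle product in the sense of Feigin and Odesskii \cite{FO}. Lemma~\ref{lem:column} extends to negative exponents an identity of Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite[Lemma 3.1]{AFKNT}, and is proved by the same column operation as in \cite[Lemma 4.1]{FH}. Fischer and Schreier-Aigner \cite{FSA} applied that identity to the ASM-DPP correspondence, and theirs is the closest precedent for our method. The encoding of the tilings by paths is that of \cite{DFG}, and is rederived below. The new ingredients are the algebraic form of the triangular ice rule (Lemma~\ref{lem:ice}) and the linear form that selects the domain wall boundary (Lemma~\ref{lem:last}).

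The plan is the following. Section~\ref{sec:20V} defines the 20V model and notes three elementary properties. Section~\ref{sec:algebra} expresses its refined partition functions in the quadratic algebra (Proposition~\ref{prop:sweep}). Section~\ref{sec:tilings} counts the tilings by a determinant (Proposition~\ref{prop:tilings}). Section~\ref{sec:proof} proves the equivalence, with its refinements (Theorem~\ref{thm:main}), and Section~\ref{sec:conclusion} comments on the argument.

\section{The 20V model with Domain Wall Boundary Conditions}\label{sec:20V}

\subsection{Definition of the model}

Let $n\geq1$. The vertices of the grid are the points $(i,j)$ with $1\le i,j\le n$, where $i$ increases to the East and $j$ to the North. Each vertex has three \emph{incoming} edges, from its neighbors to the West, Northwest and North, and three \emph{outgoing} edges, to its neighbors to the South, Southeast and East. An edge is an \emph{entrance} if its tail lies outside the grid, an \emph{exit} if its head lies outside the grid, and \emph{inner} otherwise.

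The \emph{level} of an edge is the sum of the coordinates of its midpoint. There is exactly one entrance and one exit at each of the levels $\frac32,2,\frac52,\dots,2n+\frac12$.

A configuration declares each edge occupied or empty, subject to the \emph{ice rule}: at every vertex, the numbers of occupied incoming and occupied outgoing edges are equal. The occupied edges form the osculating paths of \cite{DFG}, and reversing the empty edges gives the usual picture with three arrows in and three arrows out. The two boundary conditions are:
\begin{itemize}
\item DWBC1: an entrance or exit is occupied if and only if its level is $\le n+1$;
\item DWBC2: an entrance or exit is occupied if and only if its level is $<n+1$.
\end{itemize}
Thus the West and South boundaries are occupied, and the North and East boundaries are empty. The diagonal edges at the upper-left and lower-right corners are occupied for DWBC1 only.

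For $m=1,2$ and a real number $\tau$, let $Z_n^{(m)}(\tau)$ be the sum of $\tau^k$ over the configurations with DWBC$m$, where $k$ is the number of occupied inner vertical edges in the last column. This is the polynomial $\hat Z^{20V_{BCm}}(\tau)$ of \cite{DFG}.

\subsection{General properties}\label{sec:general}

The reflection $(i,j)\mapsto(j,i)$ preserves levels and exchanges incoming with outgoing edges. We may therefore take $k$ to be \emph{the number of occupied inner horizontal edges in the top row}, and we do so from now on.

A half-turn of the grid also exchanges incoming with outgoing edges, and sends level $\ell$ to $2n+2-\ell$. If we then swap occupied and empty edges, DWBC1 becomes DWBC2. Hence, as observed in \cite{DFG},
\begin{equation}\label{eq:dual}
Z_n^{(1)}(1)=Z_n^{(2)}(1).
\end{equation}

Finally, take $n\ge2$ and a DWBC2 configuration with $k=n-1$. The only path entering the top row runs along it to $(n,n)$. Since the East exits are empty, this path then descends the last column, and no other occupied edge enters a vertex of that column. What remains is an arbitrary DWBC1 configuration of size $n-1$. Writing $F\vert_{\tau^k}$ for the coefficient of $\tau^k$ in $F$, we get
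\begin{equation}\label{eq:topZ}
Z_n^{(2)}(\tau)\big\vert_{\tau^{n-1}}=Z_{n-1}^{(1)}(1).
\end{equation}

\section{Mapping to a quadratic algebra}\label{sec:algebra}

\subsection{The ice rule as an algebraic identity}

In the ring $\cF=\R[z,(1-z)^{-1}]$, set
\[
a=1+z,\qquad b=1-z,\qquad w=\frac ab .
\]
Let $\cU$ be the unital associative $\R$-algebra generated by \emph{letters} $[f]$, depending $\R$-linearly on $f\in\cF$, subject to
\begin{equation}\label{eq:rel}
[af]^2=2\,[f]\,[zf]\qquad(f\in\cF).
\end{equation}
A \emph{word} is a product of letters. The unit of $\cU$ is the empty word, not the letter $[1]$.

With $X=[f]$ and $Y=[zf]$, the relation says $X^2+Y^2=XY-YX$. This can also be written as $(X-Y)(X+Y)=2X^2$, or as $(X-Y)Y=(X+Y)X$. In other words,
\begin{equation}\label{eq:relbis}
[bf]\,[af]=2\,[f]^2,\qquad [bf]\,[zf]=[af]\,[f].
\end{equation}

We give \emph{every edge with head $(i,j)$ the label $[z^{i-1}w^j]$}. Put $f=z^{i-1}w^{j-1}$. The three incoming edges of the vertex $(i,j)$ then all carry $[wf]$, while its vertical, diagonal and horizontal outgoing edges carry
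\[
V=[f],\qquad D=[zf],\qquad H=[zwf].
\]

\begin{lemma}\label{lem:ice}
In $\cU$ we have
\[
[wf]=V+D+H,\qquad [wf]^2=VD+VH+DH,\qquad [wf]^3=VDH.
\]
\end{lemma}

\begin{proof}
Let $g=wf$, so that $af=bg$. Then $V+D=[bg]$ and $H=[zg]$, and the first identity follows from $b+z=1$. By \eqref{eq:rel}, $VD=\frac12[bg]^2$. Using $b+2z=a$ and \eqref{eq:relbis}, we find
\begin{gather*}
VD+(V+D)H=\tfrac12[bg]\,[bg+2zg]=\tfrac12[bg]\,[ag]=[g]^2,\\
VDH=\tfrac12[bg]\,[bg]\,[zg]=\tfrac12[bg]\,[ag]\,[g]=[g]^3.\qedhere
\end{gather*}
\end{proof}

\subsection{Sweeping the 20V configurations}

Fix $n$ and $m$, and put
\[
\nu=n+2-m,\qquad N=n+\nu .
\]
For DWBC$m$, the occupied entrances are the $N-1$ entrances of lowest level, and likewise for the exits. The labels of the occupied exits, read by increasing level, form the word $S_m$, where
\[
S_2=[1]\,[z]^2[z^2]^2\cdots[z^{n-1}]^2,\qquad S_1=S_2\,[z^n].
\]
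On the side of the entrances, we shall need the functions
\begin{equation}\label{eq:g}
g_1=w^{n-1}\Big(1+2\sum_{k=1}^{n-1}\tau^kz^k\Big),\qquad g_2=a\,w^{n-1}\sum_{k=0}^{n-1}\tau^kz^k
\end{equation}
and the elements
\[
W=[w]^2[w^2]^2\cdots[w^{n-1}]^2,\qquad W_1=\tfrac12\,W\,[aw^{n-1}]\,[ag_1],\qquad W_2=W\,[g_2].
\]

\begin{prop}\label{prop:sweep}
The difference $W_m-Z_n^{(m)}(\tau)\,S_m$ is a linear combination of words of length $N-1$ whose last letter $[f]$ satisfies $f\in z^na^{\nu-n}\cF$.
\end{prop}

\begin{proof}
We process the vertices row by row from the top, and from left to right within a row. We keep track of a set of edges, the \emph{front}, which at first consists of the entrances. Processing a vertex replaces its three incoming edges in the front by its three outgoing edges. Both triples have the same three consecutive levels, and the outgoing edges come in the order vertical, diagonal, horizontal. So the front always has one edge at each level. At the end it consists of the exits.

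Suppose that at least the top row has been processed. Occupy the entrances according to DWBC$m$. Consider all ways of occupying the outgoing edges of the processed vertices that obey the ice rule at those vertices and leave the horizontal exit of $(n,n)$ empty. No condition is placed on the other exits. To each such partial configuration, attach $\tau^k$ times the product of the labels of its occupied front edges, in order of increasing level. Let $\Sigma\in\cU$ be the sum of these terms.

We compute $\Sigma$ just after the top row. The entrances of the lower rows give the factor $W$. If $m=2$, one path enters the top row. It takes $k\le n-1$ horizontal steps and then leaves the row vertically or diagonally. Writing $f=w^{n-1}$, its contribution is $\sum_{k=0}^{n-1}\tau^k[az^kf]=[g_2]$. If $m=1$, two paths enter at $(1,n)$. Either both leave the row at once, or one does and the other first takes $k\ge1$ horizontal steps. By \eqref{eq:rel}, their contribution is
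\[
[f]\,[zf]+[af]\sum_{k=1}^{n-1}\tau^k[az^kf]=\tfrac12[af]\,[ag_1].
\]
In both cases $\Sigma=W_m$.

Processing a further vertex does not change $\Sigma$. Indeed, in a term where $r$ of its incoming edges are occupied, the $r$-th power of their common label is replaced by the sum over all choices of $r$ outgoing edges, and these are equal by Lemma~\ref{lem:ice}.

At the end, every term has $N-1$ occupied exits. The terms in which these are the lowest ones add up to $Z_n^{(m)}(\tau)S_m$. In any other term, the highest occupied exit has level $\ge n+1$ if $m=2$, and level $>n+1$ if $m=1$. Its head is then $(n+1,j)$ with $j\ge2-m=\nu-n$, and its label $[z^nw^j]$ has the required form.
\end{proof}

\section{Quarter-turn symmetric Domino tilings}\label{sec:tilings}

\subsection{The domain and its Schr\"oder paths}

We describe the holey Aztec square of \cite{DFG} in coordinates. Tile the plane by square cells tilted by $45^\circ$, with black cells centered on $\Z^2$ and white cells centered on $(\Z+\frac12)^2$. For $v\in\Z^2$, let $\bullet_v$ be the cell centered at $v$, and $\circ_v$ the cell centered at $v+(\frac12,-\frac12)$. The four neighbors of $\bullet_v$ are $\circ_v$ and the cells $\circ_{v+s}$, where $s$ is one of the \emph{Schr\"oder steps} $(-1,0)$, $(0,1)$, $(-1,1)$. Put
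\[
\cB=\{1,\dots,n-1\}\times\{0,\dots,n\},\qquad
\cW=\big(\{0,\dots,n-1\}\times\{1,\dots,n\}\big)\setminus\{(0,1)\}.
\]
The domain $\cA_n$ consists of the cells $\bullet_v$ with $v\in\cB$, the cells $\circ_v$ with $v\in\cW$, and their images under quarter-turns about the origin. Each orbit has four cells and is listed exactly once. The hole is the cross formed by $\bullet_{(0,0)}$ and its four neighbors. Let $T_4(\cA_n)$ be the number of domino tilings of $\cA_n$ that are invariant under a quarter-turn.

Such a tiling amounts to choosing, for each $v\in\cB$, a neighbor $\circ_{\pi(v)}$ of $\bullet_v$ in $\cA_n$, in such a way that every orbit of white cells is used once. The possible values of $\pi$ lie in $\cW$ or among the points $(i,0)$ with $1\le i\le n-1$, and a quarter-turn takes $\circ_{(i,0)}$ to $\circ_{(0,i+1)}$. The condition is therefore that, for some $I\subset\{1,\dots,n-1\}$, the map $\pi$ is a bijection
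\[
\cB\ \longrightarrow\ \big(\cB\setminus\{(i,0):i\in I\}\big)\cup\{(0,i+1):i\in I\}.
\]
Draw the step $v\to\pi(v)$ whenever $\pi(v)\neq v$. This gives vertex-disjoint Schr\"oder paths from the points $(i,0)$ to the points $(0,i+1)$, $i\in I$, none of which ends with a vertical step. Conversely, any such family determines $\pi$, with $\pi(v)=v$ off the paths. These are the path families of \cite[Section 4.2]{DFG}.

The two refined counts $T_4^{(m)}(\cA_n;\tau)$ of \cite[Section 4.3]{DFG} are obtained by weighting the steps that end at height $n$:
\begin{itemize}
\item Type $m=1$: each such step that is horizontal or diagonal has weight $\tau$;
\item Type $m=2$: each such step that is horizontal has weight $\tau$.
\end{itemize}
All other steps have weight $1$. We have $T_4^{(m)}(\cA_n;1)=T_4(\cA_n)$, and this number is positive because $I=\emptyset$ is allowed.

\subsection{Refined enumeration}

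For power series $f_1,\dots,f_n$ in $z$, write
\[
\Delta_n(f_1,\dots,f_n)=\det_{1\le i,j\le n}\big(f_j\vert_{z^{i-1}}\big).
\]

\begin{prop}\label{prop:tilings}
With $g_m$ as in \eqref{eq:g},
\[
T_4^{(m)}(\cA_n;\tau)=\Delta_n\big(w-z,\ w^2-z^2,\ \dots,\ w^{n-1}-z^{n-1},\ g_m\big).
\]
\end{prop}

\begin{proof}
The Lindstr\"om-Gessel-Viennot lemma \cite{Lin,GV} concerns a finite acyclic directed graph with weighted edges, in which every family of vertex-disjoint paths from the sources to the sinks joins the $i$-th source to the $i$-th sink. It states that the total weight of these families is the determinant of the matrix of total weights of single paths. For each $I$, the hypothesis holds here by planarity.

For $0\le i,j\le n-1$, let $M_{i,j}$ be the total weight of the Schr\"oder paths from $(i,0)$ to $(0,j+1)$ whose last step is not vertical. Since $M_{0,j}=0$, subsets containing $0$ contribute no principal minor, and
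\[
T_4^{(m)}(\cA_n;\tau)=\sum_{I\subset\{0,\dots,n-1\}}\det(M_{i,j})_{i,j\in I}=\det(\mathbb I_n+M).
\]

Let $z$ mark displacement to the left. A path to $(0,j+1)$ consists of a run of horizontal steps, with generating function $1/b$, followed by $j+1$ blocks. A block is one vertical or diagonal step followed by a run of horizontal steps, and has generating function $w$. The last block cannot be a lone vertical step. Hence $\sum_iM_{i,j}z^i\equiv(w^{j+1}-w^j)/b$ modulo $z^n$ for $j\le n-2$. For $j=n-1$, the weights change the generating function of the last block from $w$ to $\frac{1+\tau z}{1-\tau z}$ if $m=1$, and to $\frac{1+z}{1-\tau z}$ if $m=2$. This gives $(g_m-w^{n-1})/b$ modulo $z^n$.

Multiply the generating function of each column of $\mathbb I_n+M$ by $b$, which is a unitriangular row operation. With $h_j=w^j-z^j$, so that $h_0=0$, the columns become, modulo $z^n$,
\[
h_1-h_0,\quad h_2-h_1,\quad\dots,\quad h_{n-1}-h_{n-2},\quad g_m-h_{n-1}.
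\]
Replacing them by their partial sums proves the formula.
\end{proof}

At $\tau=1$ we have $g_m\equiv w^n$ modulo $z^n$, so $T_4(\cA_n)=\Delta_n(w-z,\dots,w^n-z^n)$. Since $g_2\vert_{\tau^{n-1}}\equiv z^{n-1}$ modulo $z^n$, expansion along the last column gives the counterpart of \eqref{eq:topZ}:
\begin{equation}\label{eq:topT}
T_4^{(2)}(\cA_n;\tau)\big\vert_{\tau^{n-1}}=T_4(\cA_{n-1})\qquad(n\ge2).
\end{equation}

\section{Proof of the equivalence between 20V configurations and tilings}\label{sec:proof}

We can now prove Theorems 5.1 and 5.2 of \cite{DFG} together.

\begin{thm}[Di Francesco and Guitter]\label{thm:main}
For all $n\ge1$ and $m=1,2$,
\[
Z_n^{(m)}(\tau)=T_4^{(m)}(\cA_n;\tau).
\]
In particular, the 20V model on an $n\times n$ grid has $T_4(\cA_n)$ configurations, both with DWBC1 and with DWBC2.
\end{thm}

We shall apply to Proposition~\ref{prop:sweep} a linear form that vanishes on the unwanted words and turns $W_m$ into the determinant of Proposition~\ref{prop:tilings}. It is built in two steps. Throughout, $\doteq$ denotes equality up to a \emph{non-zero} real factor that does not depend on $\tau$.

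\subsection{From words to determinants}

Put $y=1+w=2/b$. Given variables $z_1,z_2,\dots$, we write $a_i,b_i,w_i,y_i$ for the values of $a,b,w,y$ at $z=z_i$. Define
\begin{equation}\label{eq:bracket}
\big\langle[f_1]\cdots[f_k]\big\rangle=\operatorname{Alt}\Big(\prod_{j=1}^kf_j(z_j)\prod_{1\le i\le j\le k}b_j(w_j-z_i)\Big),
\end{equation}
where $\operatorname{Alt}$ is the signed sum over all permutations of $z_1,\dots,z_k$.

This rule respects \eqref{eq:rel}. Indeed, insert the difference of the two sides of \eqref{eq:rel} in positions $l,l+1$ of a word. It contributes $f(z_l)f(z_{l+1})$ times
\[
a_la_{l+1}-2z_{l+1}=b_l(w_l-z_{l+1}).
\]
This is exactly the factor needed to make the double product in \eqref{eq:bracket} symmetric in $z_l$ and $z_{l+1}$, so the signed sum vanishes. Thus $\langle\,\cdot\,\rangle$ is a well-defined linear map on the span of the words of length $k$ in $\cU$.

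Let $u$ be a word of length $k-1$. Sorting the permutations by the variable they put last, we obtain
\begin{equation}\label{eq:rec}
\big\langle u\,[f]\big\rangle=\sum_{i=1}^k(-1)^{k-i}\,\langle u\rangle(z_1,\dots,\widehat{z_i},\dots,z_k)\ f(z_i)\,b_i^k\prod_{l=1}^k(w_i-z_l),
\end{equation}
where the hat marks an omitted variable. For $p,q\ge0$, introduce the determinant of size $p+q$
\[
\Omega_{p,q}=\det\big(a_i^p\,(y_i^r-a_i^r)\big),\qquad 1\le i\le p+q,\quad r\in\{-p,\dots,q\}\setminus\{0\}.
\]

\begin{lemma}\label{lem:column}
If $u$ is a word of length $p+q$ with $\langle u\rangle\doteq\Omega_{p,q}$, then
\[
\big\langle u\,[a^pb^{-q-1}]\big\rangle\doteq\Omega_{p,q+1},\qquad
\big\langle u\,[a^pb^{-q}]\big\rangle\doteq\Omega_{p+1,q}.
\]
\end{lemma}

\begin{proof}
Let $k=p+q+1$ and $P(t)=\prod_{l=1}^k(t-a_l)$, so that $\prod_l(w_i-z_l)=P(y_i)$. The new letter $[f]$ satisfies $fb^k=a^pb^s\doteq a^py^{-s}$, where $s=p$ in the first case and $s=p+1$ in the second.

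Up to a non-zero constant, \eqref{eq:rec} is therefore the expansion of a $k\times k$ determinant along its last column. Its first $k-1$ columns are those of $\Omega_{p,q}$, now with $k$ rows. As $P(a_i)=0$, its last column is
\[
a_i^p\,y_i^{-s}P(y_i)=a_i^p\big(y_i^{-s}P(y_i)-a_i^{-s}P(a_i)\big)
=\sum_{r=-s}^{k-s}P\vert_{t^{r+s}}\ a_i^p\,(y_i^r-a_i^r).
\]
The coefficients of $P$ do not depend on $i$, so the terms with $-p\le r\le q$ can be removed by column operations. One term is left. If $s=p$, it is the term $r=q+1$, with coefficient $1$, and we get $\Omega_{p,q+1}$. If $s=p+1$, it is the term $r=-p-1$, with coefficient $\pm a_1\cdots a_k$. Absorbing each $a_i$ into row $i$ gives $\pm\Omega_{p+1,q}$.
\end{proof}

Start from the empty word, for which $\Omega_{0,0}=1$. The letter $[1]$ leads to $\Omega_{1,0}$. Since $w^j=a^jb^{-j}$, two letters $[w^j]$ lead from $\Omega_{j,j-1}$ to $\Omega_{j,j}$ and then to $\Omega_{j+1,j}$. Finally, $aw^{n-1}=a^nb^{-(n-1)}$. Hence
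\begin{equation}\label{eq:west}
\big\langle[1]\,W\big\rangle\doteq\Omega_{n,n-1},\qquad
\big\langle[1]\,W\,[aw^{n-1}]\big\rangle\doteq\Omega_{n+1,n-1}.
\end{equation}

\subsection{Selecting the domain wall boundary}

Let $Q(z)=z^n(1+z)^\nu$. Since $Q(1)\ne0$, the quotient $\cF/Q\cF$ is $\R[z]/(Q)$. It has dimension $N$, with basis
\begin{equation}\label{eq:basis}
1,\ a,\ \dots,\ a^{\nu-1},\qquad a^\nu,\ a^\nu z,\ \dots,\ a^\nu z^{n-1}.
\end{equation}
Write $\det_Q(f_1,\dots,f_N)$ for the determinant, in this basis, of the classes of $f_1,\dots,f_N\in\cF$. We view $\cF^{\otimes N}$ as a ring of functions of $z_1,\dots,z_N$, and define a linear form $\lambda$ on it by
\[
\lambda\big(f_1(z_1)\cdots f_N(z_N)\big)=\det\nolimits_Q(f_1,\dots,f_N).
\]

\begin{lemma}\label{lem:last}
For every word $u$ of length $N-1$ and every $f\in\cF$,
\[
\lambda\big(\langle u\,[f]\rangle\big)=2^\nu N\ \lambda\big(\langle u\rangle(z_1,\dots,z_{N-1})\ a_N^n\,f(z_N)\big).
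\]
In particular, this vanishes if $f\in z^na^{\nu-n}\cF$.
\end{lemma}

\begin{proof}
Permuting the variables multiplies $\lambda$ by the sign of the permutation. So the $N$ terms of \eqref{eq:rec}, with $k=N$, contribute equally, and it suffices to treat the term $i=N$.

For real $t$, multiplication by $t-z$ on $\R[z]/(Q)$ has determinant $Q(t)$. Therefore
\[
\lambda\Big(F\,\prod_{l=1}^N(t-z_l)\Big)=Q(t)\,\lambda(F)\qquad\text{for all }F\in\cF^{\otimes N}.
\]
Comparing powers of $t$ shows that, inside $\lambda$, each coefficient of $\prod_l(t-z_l)$ may be replaced by the corresponding coefficient of $Q$. We may thus replace $b_N^N\prod_l(w_N-z_l)$ by
\[
b_N^N\,Q(w_N)=(b_Nw_N)^n\,(b_Ny_N)^\nu=2^\nu a_N^n .
\]
This proves the formula. If $f\in z^na^{\nu-n}\cF$, then $a^nf\in Q\cF$, and the right-hand side is zero.
\end{proof}

\subsection{Refined equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
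On combinations of words of length $N-1$, consider the linear form $L(u)=\lambda(\langle[1]\,u\rangle)$. Proposition~\ref{prop:sweep} and Lemma~\ref{lem:last} give
\begin{equation}\label{eq:LW}
L(W_m)=Z_n^{(m)}(\tau)\,L(S_m),
\end{equation}
and $L(S_m)$ does not depend on $\tau$.

The last letter of $W_m$ is $[a^{\nu-n}g_m]$. By Lemma~\ref{lem:last} and \eqref{eq:west}, for both values of $m$,
\[
L(W_m)\doteq\lambda\big(\Omega_{\nu,n-1}\ a_N^\nu\,g_m(z_N)\big)
\doteq\det\nolimits_Q\Big(\big(a^\nu(y^r-a^r)\big)_{-\nu\le r\le n-1,\ r\neq0}\,,\ a^\nu g_m\Big).
\]
In the second step, the $(N-1)!$ terms of $\Omega_{\nu,n-1}$ contribute equally.

This determinant is block triangular in the basis \eqref{eq:basis}. The $\nu$ columns with $r<0$ are congruent to $-1,-a,\dots,-a^{\nu-1}$ modulo $a^\nu\cF$, because $y^{-1}=b/2\in\cF$. The other $n$ columns lie in $a^\nu\cF$. Hence
\[
L(W_m)\doteq\Delta_n\big(y-a,\ \dots,\ y^{n-1}-a^{n-1},\ g_m\big).
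\]
Now $y^r-a^r=(1+w)^r-(1+z)^r=\sum_{j=1}^r\binom rj(w^j-z^j)$, which is a unitriangular change of columns. Proposition~\ref{prop:tilings} therefore gives
\[
L(W_m)\doteq T_4^{(m)}(\cA_n;\tau).
\]
This is non-zero at $\tau=1$, so $L(S_m)\neq0$ by \eqref{eq:LW}. It follows that
\[
Z_n^{(m)}(\tau)=\kappa_{n,m}\,T_4^{(m)}(\cA_n;\tau)
\]
for constants $\kappa_{n,m}$ that do not depend on $\tau$.

Setting $\tau=1$ and using \eqref{eq:dual} gives $\kappa_{n,1}=\kappa_{n,2}$. For $n\ge2$, comparing \eqref{eq:topZ} with \eqref{eq:topT} gives $\kappa_{n,2}=\kappa_{n-1,1}$. For $n=1$ there is one configuration and one (empty) tiling, so $\kappa_{1,1}=1$. All the constants are therefore equal to $1$.
\end{proof}

\begin{example}
For $n=3$, Theorem~\ref{thm:main} and Proposition~\ref{prop:tilings} give
\begin{align*}
Z_3^{(1)}(\tau)&=\det\begin{pmatrix}1&1&1\\1&4&4+2\tau\\2&7&8+8\tau+2\tau^2\end{pmatrix}=3+14\tau+6\tau^2,\\
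Z_3^{(2)}(\tau)&=\det\begin{pmatrix}1&1&1\\1&4&5+\tau\\2&7&12+5\tau+\tau^2\end{pmatrix}=10+10\tau+3\tau^2.
\end{align*}
Both polynomials agree with the tables of \cite{DFG} and equal $23$ at $\tau=1$.
\end{example}

\section{Discussion/Conclusion}\label{sec:conclusion}

The two problems meet in the series $w=(1+z)/(1-z)$, which moves a single Schr\"oder path from one row to the next. For the tilings, the differences $w^j-z^j$ arise from gluing the two sides of a quadrant. For the 20V model, they arise from the factor $w_j-z_i$ in \eqref{eq:bracket}, which is dictated by the way two paths osculate. In both problems the refinement only changes the last column, and changes it to the same series $g_m$.

The solvability of the 20V model enters in Lemma~\ref{lem:ice}: the relation that accounts for two paths meeting at a vertex also accounts for three. This lemma, together with Lemmas~\ref{lem:column} and~\ref{lem:last}, takes the place of the Kagome weights, the unraveling, the Izergin-Korepin formula, its two limits and the subsequent determinant transformations in \cite{DFG}. Like the original proof, the argument does not yield a bijection.

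\end{document}
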